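\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\tU}{\widetilde U}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ds}{\,\mathrm ds}
\DeclareMathOperator{\dist}{dist}
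\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dsym}{\dist^{\mathrm{sym}}}

\begin{document}

\title[Optimal time regularity of pullback exponential attractors]{Pullback exponential attractors for a 2D Cahn-Hilliard-Navier-Stokes system: optimal time regularity and uniformity in the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35Q35, 37L30}

\begin{abstract}
We study model $H$ in a bounded planar domain with a time-dependent force. Bosia and Gatti constructed a pullback exponential attractor in $H^1\times H^2$ for polynomial potentials and forces in $L^q_{\rm uloc}(L^2)$, $q>2$. We construct one for $q=2$, and in the energy space for forces in $L^2_{\rm uloc}(H^{-1})$, for a class of potentials containing the logarithmic one. Its sections are continuous in time. If $2<q<\infty$, they are H\"older continuous in $H^1\times H^2$ with exponent $\frac12-\frac1q$. We show that no construction can give a larger exponent, nor any prescribed modulus of continuity when $q=2$. The attractor depends Lipschitz continuously on the force and on the potential. Our constants are uniform along the Taylor approximations of the logarithmic potential, and the corresponding attractors converge exponentially fast in the degree.
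\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models describe the motion of two fluids by allowing them to mix in a thin layer. For incompressible fluids of equal density the basic example is model $H$ (see \cite{HH,GPV}). Its unknowns are a velocity $\bu$ and an order parameter $\psi$. In a smooth bounded domain $\Omega\subset\R^2$, with viscosity $\nu>0$ and the other physical constants set equal to one, the equations are
\begin{equation}\label{PDE}
\begin{cases}
\pt\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\mu\nabla\psi+\bg,\qquad \nabla\cdot\bu=0,\\
\pt\psi+\bu\cdot\nabla\psi=\Delta\mu,\qquad \mu=-\Delta\psi+f(\psi),
\end{cases}
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{BC}
\bu=\mathbf 0,\quad \partial_{\mathbf n}\psi=\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega,\qquad (\bu,\psi)(\tau)=(\bu_0,\psi_0).
\end{equation}
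Here $\bg$ is a time-dependent force and $f=F'$ is the derivative of a double-well potential. Thermodynamics leads to the logarithmic potential, for which
\begin{equation}\label{log}
f(s)=\frac\Theta2\log\frac{1+s}{1-s}-\Theta_0s,\qquad 0<\Theta<\Theta_0.
\end{equation}
Polynomial potentials arise by truncating its Taylor series.

For regular potentials, well-posedness goes back to \cite{Boyer}. Global and exponential attractors were obtained in \cite{GG}, and pullback attractors in \cite{TM}. For the logarithmic potential we refer to \cite{Abels,GMT,AGG} for well-posedness and regularity, and to \cite{GT} for an exponential attractor of the autonomous problem (see \cite{He} for a model with chemotaxis).

The work closest to ours is that of Bosia and Gatti \cite{BG}. Using the theory of Langa, Miranville and Real \cite{LMR}, they prove that \eqref{PDE}--\eqref{BC} has a pullback exponential attractor in $H^1\times H^2$ when $F$ behaves like a polynomial and $\bg\in L^q_{\rm uloc}(L^2)$ for some $q>2$. The sections of this attractor are H\"older continuous in time, with an unspecified exponent derived from the exponent $\frac{q-2}{4(q-1)}$ which they obtain for trajectories. The powers of the data in their estimates do not depend on the degree of $F$, but the constants do. They propose these estimates as a first step toward reaching the singular potential by approximation.

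On the abstract side, there are constructions of pullback exponential attractors which need no H\"older regularity of the process in time \cite{CE,CS}, but they do not provide a modulus of continuity for the sections. The constructions of \cite{EMZ,LMR} are stable under perturbations, with a H\"older exponent smaller than one; see also the survey \cite{Zelik}.

We improve the theorem of \cite{BG} in three respects.

First, we determine the role of the condition $q>2$. It is not needed for the existence of an attractor which is continuous in time, but it is needed for H\"older continuity. For $2<q<\infty$ the best H\"older exponent is exactly $\frac12-\frac1q$. The negative part of this statement applies to every positively invariant family of finite-dimensional sets. It does not follow from the existence of a rough trajectory, since such a trajectory might move inside a slowly varying set.

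Second, we cover singular potentials and complete the approximation proposed in \cite{BG}. The dimension bound, the rate of attraction and all other constants are the same for \eqref{log} and for all of its Taylor polynomials of degree at least three.

Third, the attractor depends Lipschitz continuously on the pair $(f,\bg)$ in the Hausdorff distance, and its rate of attraction can be prescribed. This comes from a new abstract construction, which also transfers the time regularity of trajectories to the attractor without loss.

Section~\ref{S:main} contains the assumptions and the statements, and Section~\ref{S:theory} the abstract construction. Energy and higher order estimates are derived in Sections~\ref{S:energy} and~\ref{S:higher}. Differences of solutions are estimated in Section~\ref{S:dep}, and time increments in Section~\ref{S:time}. The main results are proved in Section~\ref{S:proof}.

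\section{Functional setting and main results}\label{S:main}

We write $|\cdot|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ product or the corresponding duality, and $\langle\cdot\rangle$ for the mean over $\Omega$. The mean of $\psi$ is conserved. After a translation of the argument of $f$, we may assume that it is zero.

Let $\mathbb P$ be the Leray projector and $A$ the Stokes operator on $\bV_0=\mathbb P L^2(\Omega)^2$. Let $B=-\Delta$, with Neumann conditions, on the space $W_0$ of mean free $L^2$ functions. We set $\bV_s=D(A^{s/2})$ and $W_s=D(B^{s/2})$, negative orders being defined by duality, and
\[
X=\bV_{-1}\times W_{-1},\qquad \cH_0=\bV_0\times W_1,\qquad \cH_1=\bV_1\times W_2 .
\]
The embeddings $\cH_1\subset\cH_0\subset X$ are compact. Forces are measured by
\[
\|\bg\|_{q,s}=\sup_{t\in\R}\|\bg\|_{L^q(t-1,t;\bV_s)} .
\]
In a normed space $Z$, we denote by $\dist_Z$ and $\dsym_Z$ the Hausdorff semidistance and distance. The least number of closed balls of radius $\varepsilon$ covering $D$ is $N_\varepsilon(D,Z)$. The fractal dimension of $D$ is $\limsup_{\varepsilon\to0}\log N_\varepsilon(D,Z)/\log(1/\varepsilon)$.

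Fix $\beta\in[1,2)$. For $\kappa\ge1$, let $\cF_\kappa$ be the class of functions $f$ with the following properties.
\begin{enumerate}[({A}1)]
\item $f\in C^2(I)$ for an open interval $I\ni0$, which may depend on $f$ and may be unbounded. Moreover $f(0)=0$, and $|f|\to\infty$ at each finite endpoint of $I$.
\item $f'(s)\ge-\kappa$ and $f(s)\sgn s\ge-\kappa$ on $I$.
\item $|f'(s)|+|f''(s)|\le\kappa\exp(\kappa|f(s)|^\beta)$ on $I$.
\end{enumerate}
The normalization $f(0)=0$ only shifts $\mu$ by a constant and modifies the pressure. Let $F(s)=\int_0^sf$, extended by its limits to $\overline I$ and by $+\infty$ elsewhere. The energy of $\bz=(\bu,\psi)$ and the phase space are
\[
E(\bz)=\tfrac12\|\bz\|_{\cH_0}^2+\int_\Omega F(\psi),\qquad \Phi_f=\{\bz\in\cH_0:E(\bz)<\infty\}.
\]
Problem \eqref{PDE}--\eqref{BC} generates a process $U_{f,\bg}(t,\tau)$ on $\Phi_f$ (Theorem~\ref{T:wp}).

Nonlinearities with different domains will be compared through their truncations. Fix a smooth $\chi$ with $0\le\chi'\le1$, such that $\chi(y)=y$ for $y\le0$ and $\chi$ is constant on $[1,\infty)$. For $R\ge\kappa$ put
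\[
f^R=\big(R+\chi(|f|-R)\big)\sgn f\quad\text{on }I,
\]
and extend $f^R$ by constants to a function in $C^2(\R)$. Then $|f^R|\le R+1$, and
\begin{equation}\label{trunc}
\{s\in\R:|f^R(s)|<R\}=\{s\in I:|f(s)|<R\},\qquad f^R=f\text{ on this set}.
\end{equation}
The derivatives of $f^R$ vanish unless $|f|\le R+1$, and in that case $|f|\le|f^R|+1$. Hence $f^R\in\cF_{\kappa'}$ for some $\kappa'\ge\kappa$ \emph{independent of $f$ and $R$}.

\begin{theorem}\label{T:main}
Let $\kappa\ge1$ and $M,\alpha>0$. There are constants $R\ge\kappa$ and $d>0$ and, for all $f\in\cF_\kappa$ and all $\bg$ with $\|\bg\|_{2,-1}\le M$, nonempty sets $\cM_{f,\bg}(t)\subset\Phi_f$, $t\in\R$, such that:
\begin{enumerate}[a)]
\item $U_{f,\bg}(t,\tau)\cM_{f,\bg}(\tau)\subset\cM_{f,\bg}(t)$ for $t\ge\tau$, and $|f(\psi)|_\infty\le R$ on these sets;
\item $\cM_{f,\bg(\cdot+s)}(t)=\cM_{f,\bg}(t+s)$ for all $t,s\in\R$.
\end{enumerate}
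Let $k\in\{0,1\}$. If $k=1$, assume that the forces below also satisfy $\|\bg\|_{2,0}\le M'$ for some $M'$. Then, for all $t\in\R$:
\begin{enumerate}[a)]\setcounter{enumi}{2}
\item $\cM_{f,\bg}(t)$ is compact in $\cH_k$, lies in the ball of radius $C$, and satisfies
\[
N_\varepsilon(\cM_{f,\bg}(t),\cH_k)\le C\varepsilon^{-d},\qquad 0<\varepsilon\le1;
\]
\item if $D\subset\Phi_f$ and $\sup_DE\le E_0$, then
\[
\dist_{\cH_k}\big(U_{f,\bg}(t,t-s)D,\cM_{f,\bg}(t)\big)\le Ce^{-\alpha(s-s_0)},\qquad s\ge s_0=s_0(E_0);
\]
\item for any two pairs $(f_1,\bg_1)$ and $(f_2,\bg_2)$,
\begin{multline*}
\dsym_{\cH_k}\big(\cM_{f_1,\bg_1}(t),\cM_{f_2,\bg_2}(t)\big)\\
\le C\Big(\|f_1^R-f_2^R\|_{C^1(\R)}+\sup_{s\le t}e^{-\alpha(t-s)}\|\bg_1-\bg_2\|_{L^2(s-1,s;\bV_{k-1})}\Big);
\end{multline*}
\item $\cM_{f,\bg}(\cdot)$ is continuous with respect to $\dsym_{\cH_k}$;
\item if $k=1$ and $\|\bg\|_{q,0}\le M'$ for some $q\in(2,\infty)$, then
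\[
\dsym_{\cH_1}\big(\cM_{f,\bg}(t+r),\cM_{f,\bg}(t)\big)\le Cr^{\frac12-\frac1q},\qquad 0\le r\le1 .
\]
\end{enumerate}
The constants $R,d,C$ and the function $s_0$ depend only on $\Omega,\nu,\beta,\kappa,M,\alpha$, except that $C$ also depends on $M'$ when $k=1$, and on $q$ in {\rm g)}.
\end{theorem}

Statements f) and g) cannot be improved in $\cH_1$, however the attractor is chosen.

\begin{theorem}\label{T:sharp}
Let $2\le q<\infty$. If $q>2$, let $\omega(r)=r^\gamma$ with $\gamma>\frac12-\frac1q$. If $q=2$, let $\omega:(0,1]\to(0,\infty)$ be any nondecreasing function with $\omega(0^+)=0$. There exists $\bg\in L^q(\R;\bV_0)$, supported in $[-1,0]$ and of arbitrarily small norm, with the following property.

Let $f\in\cF_\kappa$, and let $\cN(t)\subset\Phi_f\cap\cH_1$, $-1\le t\le0$, be nonempty sets such that, for some $C_0>0$,
\[
U_{f,\bg}(t,\tau)\cN(\tau)\subset\cN(t),\qquad \dsym_{\cH_1}(\cN(\tau),\cN(0))\le C_0\,\omega(|\tau|)
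\]
whenever $-1\le\tau<t\le0$. Then $\cN(0)$ has infinite fractal dimension in $\cH_1$.
\end{theorem}

To apply Theorem~\ref{T:main} to \eqref{log}, with a prescribed mean $\overline m\in(-1,1)$ of the order parameter, put for $1\le n\le\infty$
\[
b_n(s)=\sum_{j=0}^n\frac{s^{2j+1}}{2j+1},\qquad \phi_n(s)=\Theta b_n(s)-\Theta_0s,\qquad f_n(s)=\phi_n(\overline m+s)-\phi_n(\overline m).
\]
Thus $\phi_\infty$ is the function in \eqref{log}.

\begin{corollary}\label{C:log}
The functions $f_n$, $1\le n\le\infty$, belong to a single class $\cF_\kappa$, with $\beta=1$. Hence Theorem~\ref{T:main} holds for them with constants independent of $n$. Moreover, for $k$ and $\bg$ as in that theorem and some $c>0$,
\[
\sup_{t\in\R}\dsym_{\cH_k}\big(\cM_{f_n,\bg}(t),\cM_{f_\infty,\bg}(t)\big)\le Ce^{-cn}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{T:main} contains the main theorem of \cite{BG}. The hypotheses made there imply, for some $p\ge1$, that
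\[
f'\ge-C,\qquad f(s)\sgn s\ge c|s|^{p+2}-C,\qquad |f'(s)|+|f''(s)|\le C(1+|s|^{p+1}).
\]
So $f-f(0)$ satisfies (A1)--(A3), $\Phi_f=\cH_0$, and $E$ is bounded on bounded sets. A force which is controlled only up to a time $t_0$ can be extended by zero after $t_0$.
\end{remark}

\begin{remark}
Estimate e) with $k=1$ cannot hold with a power larger than one on the right. Otherwise $\cM_{f,\bg}(t)$ would be constant on the convex set of admissible forces, hence constant in $t$ by b), contradicting Theorem~\ref{T:sharp}. We make no claim about the double obstacle potential, which is not covered by (A1)--(A3).
\end{remark}

\section{Lipschitz continuous pullback exponential attractors}\label{S:theory}

In this section $(X,\|\cdot\|)$ is any real Hilbert space, and $Y$ is a Banach space compactly embedded in $X$. Given $\rho,L>0$, let $\mathbb S$ be the class of maps $S:X\to Y$ such that
\[
\|Sx\|\le\rho,\qquad \|Sx-Sx'\|_Y\le L\|x-x'\|\qquad\text{for all }x,x'\in X.
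\]

\begin{theorem}\label{T:abs}
Let $0<\theta\le\frac12$. With each sequence $\mathbf S=(S_j)_{j\le0}$ in $\mathbb S$ one can associate a nonempty compact set $K(\mathbf S)\subset X$ so that:
\begin{enumerate}[(i)]
\item $S_0K\big((S_{j-1})_{j\le0}\big)\subset K(\mathbf S)$;
\item $\dist_X(S_0S_{-1}\cdots S_{-n}X,K(\mathbf S))\le C\theta^n$ for $n\ge0$;
\item $\dsym_X(K(\mathbf S),K(\mathbf S'))\le4\sup_{j\le0}\theta^{|j|}\sup_{x\in X}\|S_jx-S_j'x\|$;
\item $N_\varepsilon(K(\mathbf S),X)\le C\varepsilon^{-d_0}$ for $0<\varepsilon\le1$.
\end{enumerate}
The constants $C$ and $d_0$ depend only on $X,Y,\rho,L,\theta$.
\end{theorem}

As in the theory of determining forms \cite{FJKT}, we label a point by a history of low modes. Here every history is allowed, but it is rounded to a precision dictated by how badly it violates the dynamics. The labels do not depend on $\mathbf S$, which gives (iii), and the rounding gives (iv).

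\begin{proof}
Rescaling the norms and changing $L$, we may assume that $\rho=\frac12$ and $\|\cdot\|\le\|\cdot\|_Y$. By compactness there is an orthogonal projector $P$ in $X$, of finite rank $N\ge1$, such that $P^\perp=1-P$ satisfies
\[
\|P^\perp v\|\le\frac{\theta}{4L}\|v\|_Y,\qquad v\in Y.
\]
We identify $PX$ with the Euclidean space $\R^N$ and set $\Lambda=2+4L/\theta$.

\emph{Step 1: rounding.} Let $\Gamma=N^{-1/2}\mathbb Z^N$. For $p\in\R^N$ and $l\in\mathbb Z$, let $\pi(p,2^{-l})$ be the point of $2^{-l}\Gamma$ obtained by rounding down each coordinate of $p$. Extend $\pi(p,\cdot)$ affinely to each interval $[2^{-l-1},2^{-l}]$, and put $\pi(p,0)=p$. The values at $2^{-l-1}$ and $2^{-l}$ are at most $2^{-l-1}$ apart, and the lattices are nested. Therefore
\begin{equation}\label{pi}
\|\pi(p,\sigma)-\pi(p,\sigma')\|\le|\sigma-\sigma'|,\qquad
\pi\big(\pi(p,2^{-l}),\sigma\big)=\pi(p,\sigma)\quad\text{if }\sigma\ge2^{-l}.
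\end{equation}
Note also that $\pi(0,\sigma)=0$.

\emph{Step 2: a fixed point problem.} Take a bounded sequence of labels $p=(p_j)_{j\le0}$ in $\R^N$ and a terminal value $\sigma_1=a\ge0$. We look for $(x_j,\sigma_j)\in X\times[0,\infty)$, $j\le0$, such that
\begin{equation}\label{fix}
\begin{aligned}
x_j&=\pi(p_j,\sigma_j)+P^\perp S_jx_{j-1},\\
\sigma_j&=\max\big\{\sigma_{j+1},\ \Lambda^{-1}\|\pi(p_j,\sigma_j)-PS_jx_{j-1}\|\big\}.
\end{aligned}
\end{equation}
The right-hand sides define a map $\mathcal T$ on the complete metric space of such sequences $\xi=(x_j,\sigma_j)_{j\le0}$ for which
\[
\|\xi\|_\theta=\sup_{j\le0}\theta^{|j|}\max\{\|x_j\|,2|\sigma_j|\}<\infty.
\]
If $\|\xi-\xi'\|_\theta=\delta$, the first components of $\mathcal T\xi-\mathcal T\xi'$ contribute at most $\delta/2+\delta/4$ to its norm. The second components contribute at most $\max\{\theta,\Lambda^{-1}(1+2L/\theta)\}\delta=\delta/2$. Thus $\mathcal T$ is a contraction with constant $3/4$. Its unique fixed point $\xi^*$ satisfies
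\begin{equation}\label{res}
\|\xi-\xi^*\|_\theta\le4\|\xi-\mathcal T\xi\|_\theta\qquad\text{for every }\xi.
\end{equation}
Write $x_0(p,a)$ for the component $x_0$ of $\xi^*$. By \eqref{res},
\begin{equation}\label{term}
\|x_0(p,a)-x_0(p,a')\|\le8|a-a'|.
\end{equation}
Call $p$ admissible if $\|p_j\|\le\frac12$ for all $j$. For admissible $p$ and $a\le1$, the closed set $\{\sigma_j\le1\text{ for all }j\}$ is invariant under $\mathcal T$, because $\Lambda\ge2$. So it contains $\xi^*$. We define
\[
K(\mathbf S)=\overline{\{x_0(p,0):p\text{ admissible}\}}.
\]

\emph{Step 3: proof of {\rm(i)--(iii)}.} A solution of \eqref{fix} on $j\le-1$ with terminal value $\sigma_0=0$ extends to a solution on $j\le0$ with terminal value $0$: take $x_0=S_0x_{-1}$ and $p_0=Px_0$. Since $S_0$ is continuous, (i) follows.

Given $y\in X$, let $y_j=S_j\cdots S_{-n}y$ for $-n\le j\le0$, and $y_j=0$ for $j<-n$. Take $p_j=Py_j$ and $a=0$. The sequence $\xi=(y_j,0)_{j\le0}$ satisfies \eqref{fix} for $j>-n$, and $\|\xi-\mathcal T\xi\|_\theta\le\theta^n$. Hence $\|y_0-x_0(p,0)\|\le4\theta^n$, which is (ii).

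To obtain (iii), apply \eqref{res} for $\mathbf S$ to the fixed point associated with $\mathbf S'$ and the same labels.

\emph{Step 4: proof of {\rm(iv)}.} Let $n\ge1$ and let $p$ be admissible. Replacing $a=0$ by $a=2^{-n}$ moves $x_0$ by at most $8\cdot2^{-n}$. Replacing then $p_j$ by $0$ for all $j\le-n$ moves it by at most $6\theta^n$, by \eqref{res}. It therefore suffices to show that
\[
Z_n=\{x_0(p,2^{-n}):p\text{ admissible},\ p_j=0\text{ for }j\le-n\}
\]
has at most $(4N_*)^n$ elements, with $N_*$ depending only on $N,L,\theta$. Indeed, the closed balls of radius $14\cdot2^{-n}$ centered in $Z_n$ then cover $K(\mathbf S)$, which gives both (iv) and compactness.

Consider a solution which defines a point of $Z_n$. It satisfies $1\ge\sigma_{j-1}\ge\sigma_j\ge2^{-n}$. For $-n<j\le0$ define $l_j\in\{0,\dots,n\}$ and $v_j\in2^{-l_j}\Gamma$ by
\[
2^{-l_j}\le\sigma_j<2^{1-l_j},\qquad v_j=\pi(p_j,2^{-l_j}),
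\]
and put $v_j=0$ for $j\le-n$. By \eqref{pi}, our solution also solves \eqref{fix} with the labels $v$ in place of $p$. By uniqueness it is determined by $v$, so we only have to count the sequences $v$.

The sequence $(l_j)$ is nondecreasing, which leaves at most $\binom{2n}n\le4^n$ possibilities for it. Fix one of them, and suppose that the $v_i$ with $i<j$ are known. They determine the solution of \eqref{fix} on the indices $i\le j-1$ with labels $v_i$ and terminal value $0$. Let $\hat x_{j-1}$ be its last $X$-component. Our solution, restricted to these indices, solves the same system with terminal value $\sigma_j$. By \eqref{term}, $\|x_{j-1}-\hat x_{j-1}\|\le8\sigma_j$. Consequently
\begin{align*}
\|v_j-PS_j\hat x_{j-1}\|&\le\|v_j-\pi(p_j,\sigma_j)\|+\|\pi(p_j,\sigma_j)-PS_jx_{j-1}\|+8L\sigma_j\\
&\le2(1+\Lambda+8L)\,2^{-l_j}.
\end{align*}
Thus $v_j$ can take at most $N_*$ values, where $N_*$ is the largest number of points of $\Gamma$ in a ball of radius $2(1+\Lambda+8L)$. Induction on $j$ gives $\#Z_n\le4^nN_*^n$.
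\end{proof}

\section{Weak solutions and energy estimates}\label{S:energy}

We return to the spaces of Section~\ref{S:main}. From now on $f\in\cF_\kappa$ and $\|\bg\|_{2,-1}\le M$. The letters $c,C$ denote positive constants and $Q$ denotes positive increasing functions. They may depend on the parameters listed in Theorem~\ref{T:main}, but not otherwise on $f$ or $\bg$.

\begin{definition}\label{D:weak}
A weak solution with datum $\bz_0\in\Phi_f$ at time $\tau$ is a function $\bz=(\bu,\psi)$ such that, for all $t>\tau$,
\begin{gather*}
\bz\in L^\infty(\tau,t;\cH_0)\cap L^2(\tau,t;\cH_1)\cap H^1(\tau,t;X),\qquad \bz(\tau)=\bz_0,\\
\psi\in I\ \text{ a.e.},\qquad \mu=-\Delta\psi+f(\psi)\in L^2(\tau,t;H^1(\Omega)),
\end{gather*}
and, at almost every time, for all $\mathbf v\in\bV_1$ and $w\in W_1$,
\begin{gather*}
(\pt\bu+\bu\cdot\nabla\bu,\mathbf v)+\nu(\nabla\bu,\nabla\mathbf v)=(\mu\nabla\psi+\bg,\mathbf v),\\
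(\pt\psi+\bu\cdot\nabla\psi,w)+(\nabla\mu,\nabla w)=0 .
\end{gather*}
\end{definition}

\begin{theorem}\label{T:wp}
For every $\bz_0\in\Phi_f$ there is a unique weak solution $\bz(t)=U_{f,\bg}(t,\tau)\bz_0$. It takes values in $\Phi_f$ and satisfies the estimates of Lemmas~\ref{L:energy} and~\ref{L:mu} below.
\end{theorem}

Existence is proved in Section~\ref{S:higher}. Uniqueness is part of Lemma~\ref{L:X}, whose proof uses only the next lemma. The $L^\infty$ bound in that lemma is a uniform version of the two-dimensional separation property. The use of exponential integrability for this purpose goes back to \cite{MZ}; see \cite{HW,GGG} for elliptic versions and for growth conditions like (A3).

\begin{lemma}\label{L:ell}
Let $\psi\in W_2$ satisfy $\psi\in I$ a.e.\ and $\mu=-\Delta\psi+f(\psi)\in H^1(\Omega)$. Then, for $2\le p<\infty$ and with $C$ independent of $p$,
\begin{align}
|\nabla\psi|_2^2+\int_\Omega F(\psi)&\le C(1+|\nabla\mu|_2^2),\label{ell1}\\
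\|\mu\|_{H^1}+|f(\psi)|_p+|\Delta\psi|_p&\le C\sqrt p\,(1+|\nabla\psi|_2)(1+|\nabla\mu|_2),\label{ell2}\\
|f(\psi)|_\infty+\|\psi\|_{H^3}&\le Q(|\nabla\mu|_2).\label{ell3}
\end{align}
\end{lemma}

\begin{proof}
Since $\psi$ is mean free,
\begin{equation}\label{testpsi}
|\nabla\psi|_2^2+(f(\psi),\psi)=(\mu-\langle\mu\rangle,\psi)\le C|\nabla\mu|_2|\nabla\psi|_2 .
\end{equation}
By (A2), $sf(s)\ge-\kappa|s|$ and $F(s)\le sf(s)+\kappa s^2/2$. This gives first $|\nabla\psi|_2\le C(1+|\nabla\mu|_2)$ and then \eqref{ell1}.

Put $\varrho(y)=\kappa^{-1}\exp(-\kappa(y+1)^\beta)$. By (A1) and (A3), for every $s_0\in I$,
\begin{equation}\label{slow}
|s-s_0|\le\varrho(|f(s_0)|)\quad\Longrightarrow\quad s\in I\ \text{ and }\ |f(s)-f(s_0)|\le1 .
\end{equation}
Using this with $s_0=0$, and (A2) for $|s|>\varrho(0)$, we get $|f(s)|\le C(1+sf(s)+\kappa|s|)$. Since $\langle\mu\rangle=\langle f(\psi)\rangle$, the bound on $\|\mu\|_{H^1}$ follows from \eqref{testpsi}.

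The function $f_0(s)=f(s)+\kappa s$ is nondecreasing, and $\{|f_0|\le n\}$ is a compact subset of $I$. So $f_{0,n}=\max\{-n,\min\{f_0,n\}\}$ is nondecreasing and Lipschitz continuous. Testing $-\Delta\psi+f_0(\psi)=\mu+\kappa\psi$ with $|f_{0,n}(\psi)|^{p-2}f_{0,n}(\psi)$ and letting $n\to\infty$, we find $|f_0(\psi)|_p\le|\mu+\kappa\psi|_p$. The two-dimensional inequality $|w|_p\le C\sqrt p\,\|w\|_{H^1}$ now gives \eqref{ell2}.

By \eqref{ell2} with $p=4$ and elliptic regularity, $\psi$ is Lipschitz continuous with constant $Q=Q(|\nabla\mu|_2)$. Let $\psi(x_0)\in I$ and $y=|f(\psi(x_0))|\ge1$. By \eqref{slow}, $|f(\psi)|\ge y-1$ on a subset of $\Omega$ of measure at least $\varrho(y)^2/Q$. Choose $p=2(y+1)^\beta$ in \eqref{ell2}. Since $\varrho(y)^{-2/p}\le\kappa e^\kappa$, we obtain $y-1\le Q\cdot(y+1)^{\beta/2}$. As $\beta<2$, this bounds $y$.

Thus $f(\psi)$ is bounded, the range of $\psi$ lies in a compact subset of $I$, and $f'(\psi)$ is bounded by (A3). The identity $\nabla\Delta\psi=f'(\psi)\nabla\psi-\nabla\mu$ completes the proof.
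\end{proof}

In particular, every weak solution satisfies, at almost every time,
\begin{equation}\label{kort}
(\mu\nabla\psi,\mathbf v)=-(\psi\nabla\mu,\mathbf v)=-(\Delta\psi\nabla\psi,\mathbf v)=(\nabla\psi\otimes\nabla\psi,\nabla\mathbf v),\qquad\mathbf v\in\bV_1 .
\end{equation}

We call $f$ \emph{tame} if $I=\R$ and $f,f',f''$ are bounded. Every truncation $f^R$ is tame. For tame $f$, the usual Galerkin scheme in the eigenfunctions of $A$ and $B$ (cf.\ \cite{Boyer,GG}) gives a weak solution with $\psi\in L^2(\tau,t;W_3)$ and
\begin{equation}\label{enid}
\ddt E(\bz)+\nu|\nabla\bu|_2^2+|\nabla\mu|_2^2=(\bg,\bu).
\end{equation}
We first estimate these solutions. The constants will depend on $f$ only through $\kappa$.

\begin{lemma}\label{L:energy}
Let $f$ be tame. For all $t\ge\tau$,
\begin{gather}
\tfrac14\|\bz(t)\|_{\cH_0}^2-C\le E(\bz(t))\le E(\bz_0)e^{-c(t-\tau)}+C,\label{diss}\\
\int_t^{t+1}\big(|\nabla\bu|_2^2+|\bu|_4^4+\|\mu\|_{H^1}^2+\|\psi\|_{W^{2,4}}^2+\|\pt\bz\|_X^2\big)\ds\le Q(E(\bz(t))).\label{int}
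\end{gather}
\end{lemma}

\begin{proof}
The lower bound in \eqref{diss} follows from $F(s)\ge-\kappa|s|$. By \eqref{enid}, \eqref{ell1} and Poincar\'e's inequality,
\[
\ddt E(\bz)+c\big(E(\bz)+|\nabla\bu|_2^2+|\nabla\mu|_2^2\big)\le C(1+\|\bg\|_{\bV_{-1}}^2).
\]
This gives the upper bound and controls the integrals of $|\nabla\bu|_2^2$ and $|\nabla\mu|_2^2$. The other terms in \eqref{int} are bounded by means of \eqref{ell2}, of Ladyzhenskaya's inequality $|\bu|_4^2\le C|\bu|_2|\nabla\bu|_2$, and of
\[
\|\pt\bz\|_X\le C\big((1+|\psi|_4)(|\nabla\bu|_2+|\nabla\mu|_2)+|\bu|_4^2+\|\bg\|_{\bV_{-1}}\big).\qedhere
\]
\end{proof}

\section{Higher order estimates}\label{S:higher}

We shall use the uniform Gronwall lemma \cite{Temam}: if $y,a,b\ge0$ and $y'\le ay+b$ on $J=[t,t+\delta]$, then $y(t+\delta)\le(\delta^{-1}\int_Jy+\int_Jb)\exp\int_Ja$. The treatment of the convective term in the next proof is that of \cite{AGG}. It requires no information on $\pt\bu$.

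\begin{lemma}\label{L:mu}
Let $f$ be tame and $0<\delta\le1$. For all $t\ge\tau$,
\[
|f(\psi(t+\delta))|_\infty+\|\psi(t+\delta)\|_{H^3}\le Q_\delta(E(\bz(t))).
\]
\end{lemma}

\begin{proof}
We work on $[t,t+1]$ and write $Q$ for $Q(E(\bz(t)))$. Testing the equation for $\psi$ with $\pt\mu=-\Delta\pt\psi+f'(\psi)\pt\psi$ gives
\[
\frac12\ddt|\nabla\mu|_2^2+|\nabla\pt\psi|_2^2+(f'(\psi)\pt\psi,\pt\psi)=\big(f(\psi)\bu-\nabla(\bu\cdot\nabla\psi),\nabla\pt\psi\big).
\]
By \eqref{ell2}, the right-hand side is at most
\[
C|\nabla\bu|_2\big(|f(\psi)|_4+\|\psi\|_{W^{2,4}}\big)|\nabla\pt\psi|_2\le Q|\nabla\bu|_2(1+|\nabla\mu|_2)|\nabla\pt\psi|_2 .
\]
On the left we use $f'\ge-\kappa$ together with
\[
\kappa|\pt\psi|_2^2\le\tfrac14|\nabla\pt\psi|_2^2+C\|\pt\psi\|_{W_{-1}}^2,\qquad \|\pt\psi\|_{W_{-1}}\le|\nabla\mu|_2+Q|\nabla\bu|_2 .
\]
We arrive at
\begin{equation}\label{mu}
\ddt|\nabla\mu|_2^2+|\nabla\pt\psi|_2^2\le Q\cdot(1+|\nabla\bu|_2^2)(1+|\nabla\mu|_2^2).
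\end{equation}
The uniform Gronwall lemma and \eqref{int} bound $|\nabla\mu(t+\delta)|_2$, and \eqref{ell3} gives the claim.

To justify the computation, perform it first in the Galerkin scheme. There, use $\|\psi\|_{H^3}\le C_f(|\nabla\mu|_2+|\nabla\psi|_2)$ instead of \eqref{ell2}, and bound the convective term containing $f'$ directly by $C_f|\bu\cdot\nabla\psi|_2|\pt\psi|_2$. This gives \eqref{mu} with a constant depending on $\sup|f'|$. Hence, locally on $(\tau,\infty)$, the solution satisfies $\psi\in L^\infty(W_3)\cap H^1(W_1)$. By the equations, $\mu-\langle\mu\rangle\in L^2(W_3)\cap H^1(W_{-1})$. With this regularity the computation above is valid for the solution itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
Let $\bz^R$ be the solution with nonlinearity $f^R\in\cF_{\kappa'}$ and datum $\bz_0$. By (A2) and $R\ge\kappa$, the primitive of $f^R$ does not exceed $F$. So Lemmas~\ref{L:energy} and~\ref{L:mu} give bounds independent of $R$. Along a sequence $R\to\infty$, the functions $\bz^R$ and $\mu^R$ converge weakly-$*$ in the spaces of Definition~\ref{D:weak}. By the Aubin--Lions lemma, $\bz^R$ converges strongly in $C([\tau,t];X)\cap L^2(\tau,t;\cH_0)$. This suffices for the quadratic terms.

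Fix $\delta>0$. By Lemma~\ref{L:mu} and \eqref{trunc}, for large $R$ and times after $\tau+\delta$, the functions $\psi^R$ take values in a fixed compact subset of $I$ on which $f^R=f$. Hence the limit satisfies $\mu=-\Delta\psi+f(\psi)$ and is a weak solution with values in $\Phi_f$. The estimates in terms of $E(\bz_0)$ pass to the limit. By uniqueness (Lemma~\ref{L:X}) they can be restarted at any later time.
\end{proof}

We apply these results to the class $\cF_{\kappa'}$, which contains $\cF_\kappa$ and all truncations of its elements.

\begin{corollary}\label{C:abs}
There are $R\ge\kappa$ and a positive function $T_0$ with the following property. If $f\in\cF_{\kappa'}$, $E(\bz_0)\le E_0$ and $t\ge\tau+T_0(E_0)$, then
\begin{equation}\label{abs0}
\|\bz(t)\|_{\cH_0}+\|\psi(t)\|_{H^3}+|f(\psi(t))|_\infty+\int_t^{t+1}|\nabla\bu|_2^2\ds<R,
\end{equation}
and $\bz$ is continuous in $\cH_0$ for these times. If also $\|\bg\|_{2,0}\le M'$, then for the same times $\bz$ is continuous in $\cH_1$ and
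\begin{equation}\label{abs1}
|\nabla\bu(t)|_2^2+\int_t^{t+1}|A\bu|_2^2\ds\le C .
\end{equation}
Neither $R$ nor $T_0$ depends on $M'$.
\end{corollary}

\begin{proof}
Choose $t_1\ge0$ with $E_0e^{-ct_1}\le1$ and put $T_0=t_1+2$. Lemmas~\ref{L:energy} and~\ref{L:mu} give \eqref{abs0} from time $\tau+t_1+1$ on. From then on, $\bu$ solves the two-dimensional Navier--Stokes equations with force $\bg-\mathbb P(\Delta\psi\nabla\psi)$, and $|\Delta\psi\nabla\psi|_2\le C$. If $\|\bg\|_{2,0}\le M'$, it is therefore a strong solution, and testing with $A\bu$ gives
\[
\ddt|\nabla\bu|_2^2+\nu|A\bu|_2^2\le C\big(|\bu|_2^2|\nabla\bu|_2^4+|\bg|_2^2+1\big).
\]
The uniform Gronwall lemma yields \eqref{abs1}. Continuity in $\cH_k$ follows from $\psi\in C(W_{-1})\cap L^\infty(W_3)$ and $\bu\in L^2(\bV_{k+1})\cap H^1(\bV_{k-1})$.
\end{proof}

This value of $R$ is fixed from now on. For $f\in\cF_\kappa$ we set
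\[
\tU=U_{f^R,\bg},\qquad \cB=\{\bz\in\cH_0:\|\bz\|_{\cH_0}\le R\}.
\]
The norms $\|f^R\|_{C^2(\R)}$ are bounded uniformly in $f$. In particular, the energy associated with $f^R$ is bounded on $\cB$ by a constant $E_{\cB}$ independent of $f$. We put
\[
T=T_0(E_{\cB})+4 .
\]

\section{Continuous dependence and smoothing}\label{S:dep}

Given two solutions $\bz_i=(\bu_i,\psi_i)$ with data $(f_i,\bg_i)$, we write $\bz=(\bu,\psi)=\bz_1-\bz_2$ and $\bg=\bg_1-\bg_2$. Following \cite{GMT}, we first estimate $\bz$ in $X$, where only the lower bound on $f'$ matters.

\begin{lemma}\label{L:X}
Assume either that $f_1=f_2$, and put $\delta_f=0$, or that $f_1,f_2$ are tame, and put $\delta_f=\|f_1-f_2\|_{C^1(\R)}$. Then any two weak solutions satisfy
\begin{equation}\label{diffX}
\ddt\|\bz\|_X^2+c\|\bz\|_{\cH_0}^2\le h\|\bz\|_X^2+C\big(\|\bg\|_{\bV_{-1}}^2+\delta_f^2\big),
\end{equation}
where $h=C\sum_{i=1}^2(1+|\bu_i|_4^4+\|\psi_i\|_{W^{2,4}}^2)$. In particular, weak solutions are unique.
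\end{lemma}

\begin{proof}
Test the differences of the equations with $A^{-1}\bu$ and $B^{-1}\psi$. By \eqref{kort},
\begin{multline*}
\frac12\ddt\|\bz\|_X^2+\nu|\bu|_2^2+|\nabla\psi|_2^2+(f_1(\psi_1)-f_2(\psi_2),\psi)\\
=(\bu_1\otimes\bu+\bu\otimes\bu_2,\nabla A^{-1}\bu)+(\nabla\psi_1\otimes\nabla\psi+\nabla\psi\otimes\nabla\psi_2,\nabla A^{-1}\bu)\\
+(\psi_1\bu+\psi\bu_2,\nabla B^{-1}\psi)+(\bg,A^{-1}\bu).
\end{multline*}
The last term on the left is at least $-\kappa|\psi|_2^2-C\delta_f|\psi|_2$, and $|\psi|_2^2\le\|\bz\|_X|\nabla\psi|_2$. By Ladyzhenskaya's inequality, the first term on the right is at most
\[
C(|\bu_1|_4+|\bu_2|_4)|\bu|_2^{3/2}\|\bz\|_X^{1/2}.
\]
The other three are bounded by
\[
C\big(\|\psi_1\|_{W^{1,\infty}}+\|\psi_2\|_{W^{1,\infty}}+|\bu_2|_4\big)\|\bz\|_{\cH_0}\|\bz\|_X+\|\bg\|_{\bV_{-1}}\|\bz\|_X .
\]
Young's inequality gives \eqref{diffX}. By Definition~\ref{D:weak} and \eqref{ell2}, $h$ is integrable on bounded intervals, so Gronwall's lemma gives uniqueness.
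\end{proof}

\begin{lemma}\label{L:smooth}
Let $k$, $f_i$ and $\bg_i$ be as in Theorem~\ref{T:main}, and let $\tU_i=U_{f_i^R,\bg_i}$. If $\by_i\in\cB$ and $T-1\le t-s_i\le3T$ for $i=1,2$, then
\[
\|\tU_1(t,s_1)\by_1-\tU_2(t,s_2)\by_2\|_{\cH_k}\le C\delta,
\]
where
\[
\delta=\|\by_1-\by_2\|_X+|s_1-s_2|^{1/2}+\|f_1^R-f_2^R\|_{C^1(\R)}+\|\bg\|_{L^2(t-3T,t;\bV_{k-1})}.
\]
\end{lemma}

\begin{proof}
Let $\bz_i=\tU_i(\cdot,s_i)\by_i$ and assume that $s_1\le s_2$. By \eqref{int}, $\|\bz_1(s_2)-\by_1\|_X\le C|s_1-s_2|^{1/2}$. So \eqref{diffX} and \eqref{int} give
\begin{equation}\label{d0}
\int_{s_2}^t\|\bz\|_{\cH_0}^2\ds\le C\delta^2 .
\end{equation}
On $[t-3,t]$ both solutions satisfy \eqref{abs0}, and also \eqref{abs1} if $k=1$. There we have
\[
\pt\psi+B^2\psi=w:=\Delta\big(f_1^R(\psi_1)-f_2^R(\psi_2)\big)-\nabla\cdot(\psi_1\bu+\psi\bu_2).
\]
Since the $f_i^R$ are bounded in $C^2$ and the $\psi_i$ in $W^{1,\infty}$,
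\begin{equation}\label{w}
\|w\|_{W_{-1}}\le C(1+|\bu_2|_4)\|\bz\|_{\cH_0}+C\delta .
\end{equation}
Testing the velocity equation with $\bu$ and using the last form in \eqref{kort}, we find
\[
\frac12\ddt|\bu|_2^2+\nu|\nabla\bu|_2^2\le C\big(|\nabla\bu_1|_2|\bu|_2+|\nabla\psi|_2+\|\bg\|_{\bV_{-1}}\big)|\nabla\bu|_2 .
\]
Adding the equation for $\psi$ tested with $B\psi$, we get
\begin{multline*}
\ddt\|\bz\|_{\cH_0}^2+c\big(|\nabla\bu|_2^2+\|\psi\|_{W_3}^2\big)\\
\le C\big(1+|\nabla\bu_1|_2^2+|\nabla\bu_2|_2^2\big)\|\bz\|_{\cH_0}^2+C\big(\|\bg\|_{\bV_{-1}}^2+\delta^2\big).
\end{multline*}
By \eqref{d0} and the uniform Gronwall lemma,
\begin{equation}\label{d1}
\sup_{[t-2,t]}\|\bz\|_{\cH_0}^2+\int_{t-2}^t\big(|\nabla\bu|_2^2+\|\psi\|_{W_3}^2\big)\ds\le C\delta^2 .
\end{equation}
This proves the lemma for $k=0$.

Let $k=1$. By \eqref{abs1}, \eqref{w} and \eqref{d1}, $\|w\|_{W_{-1}}\le C\delta$ on $[t-1,t]$. The norm of $e^{-sB^2}$ from $W_{-1}$ to $W_2$ is at most $s^{-3/4}$. Duhamel's formula on $[t-1,t]$ therefore gives $\|\psi(t)\|_{W_2}\le C\delta$. Finally, we test
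\[
\pt\bu+\nu A\bu=\bg-\mathbb P\big(\bu\cdot\nabla\bu_1+\bu_2\cdot\nabla\bu+\Delta\psi_1\nabla\psi+\Delta\psi\nabla\psi_2\big)
\]
with $A\bu$. Sobolev's embeddings and the $H^3$ bound on the $\psi_i$ yield
\[
\ddt|\nabla\bu|_2^2\le C\big(|A\bu_1|_2^2+|A\bu_2|_2^2\big)|\nabla\bu|_2^2+C\big(|\Delta\psi|_2^2+|\bg|_2^2\big).
\]
By \eqref{abs1}, \eqref{d1} and the uniform Gronwall lemma, $|\nabla\bu(t)|_2\le C\delta$.
\end{proof}

\section{Regularity in time}\label{S:time}

\begin{lemma}\label{L:time}
Let $2<q<\infty$, $\|\bg\|_{q,0}\le M'$ and $\by\in\cB$. Then $\bz=\tU(\cdot,\tau)\by$ satisfies
\[
\|\bz(t+r)-\bz(t)\|_{\cH_1}\le Cr^{\frac12-\frac1q},\qquad t\ge\tau+T,\quad0\le r\le1 .
\]
\end{lemma}

\begin{proof}
The operator $\cA=\operatorname{diag}(\nu A,B^2)$ is positive and self-adjoint on $\bV_0\times W_0$, with $D(\cA^{1/2})=\cH_1$. We have $\pt\bz+\cA\bz=\mathbf h$, where
\[
\mathbf h=\Big(\bg-\mathbb P(\bu\cdot\nabla\bu+\Delta\psi\nabla\psi),\ \Delta f^R(\psi)-\bu\cdot\nabla\psi\Big).
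\]
Since $\|\bg\|_{2,0}\le M'$, estimates \eqref{abs0} and \eqref{abs1} hold on $[t-1,t+1]$. They bound the terms containing $\psi$ in $L^\infty(L^2)$. As in \cite{BG},
\[
|\bu\cdot\nabla\bu|_2\le|\bu|_q|\nabla\bu|_{2q/(q-2)}\le C|\nabla\bu|_2^{2-2/q}|A\bu|_2^{2/q}.
\]
Hence $\mathbf h$ is bounded in $L^q(t-1,t+1;\bV_0\times W_0)$. By Duhamel's formula,
\begin{multline*}
\bz(t+r)-\bz(t)=(e^{-r\cA}-1)e^{-\cA}\bz(t-1)\\
+\int_0^1(e^{-r\cA}-1)e^{-s\cA}\mathbf h(t-s)\ds+\int_0^re^{-s\cA}\mathbf h(t+r-s)\ds .
\end{multline*}
The spectral theorem gives
\[
\|\cA^{1/2}(e^{-r\cA}-1)e^{-s\cA}\|\le\min\{s^{-1/2},rs^{-3/2}\},\qquad \|\cA^{1/2}e^{-s\cA}\|\le s^{-1/2}.
\]
So the first term is $O(r)$ in $\cH_1$. The conjugate exponent $q'$ lies in $(1,2)$, and the norm of $\min\{s^{-1/2},rs^{-3/2}\}$ in $L^{q'}(0,\infty)$ equals $C_qr^{1/2-1/q}$. H\"older's inequality then bounds both integrals.
\end{proof}

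\section{Proofs of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set $\cB$ is convex and compact in $X$. Let $\Pi:X\to\cB$ be the nearest point projection, which is $1$-Lipschitz, and put
\[
S_t=\tU(t,t-T)\Pi,\qquad t\in\R .
\]
By \eqref{abs0}, $S_t$ takes values in $\cB$. By Lemma~\ref{L:smooth} with $k=0$, it belongs to the class $\mathbb S$ with $Y=\cH_0$ and with $\rho,L$ independent of $f,\bg,t$. We apply Theorem~\ref{T:abs} with $\theta=\min\{\frac12,e^{-\alpha T}\}$. Passing to continuous time as in \cite{EMZ,LMR}, we define
\[
\cK(t)=\Pi K\big((S_{t+jT})_{j\le0}\big),\qquad
\cM(t)=\cM_{f,\bg}(t)=\bigcup_{s\in[t-2T,t-T]}\tU(t,s)\cK(s).
\]
Since $\Pi$ fixes the points of $\cB$, Theorem~\ref{T:abs}(i) gives
\begin{equation}\label{Kinv}
\tU(s+T,s)\cK(s)\subset\cK(s+T).
\end{equation}
For $0\le r\le1$ and $x\in X$, both $S_{s+r}x$ and $S_sx$ are within $Cr^{1/2}$ of $\tU(s+r,s-T)\Pi x$ in $X$. This follows from Lemma~\ref{L:smooth} for the former and from \eqref{int} for the latter. By Theorem~\ref{T:abs}(iii) and the boundedness of $\cB$,
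\begin{equation}\label{Ktime}
\dsym_X(\cK(s),\cK(s'))\le C|s-s'|^{1/2},\qquad s,s'\in\R .
\end{equation}

\emph{Properties {\rm a)} and {\rm b)}.} Let $s\in[\tau-2T,\tau-T]$, $\by\in\cK(s)$ and $t\ge\tau$. Choose an integer $j\ge0$ with $s+jT\in[t-2T,t-T]$. By \eqref{Kinv},
\[
\tU(t,s)\by\in\tU(t,s+jT)\cK(s+jT)\subset\cM(t).
\]
From time $\tau$ on, this trajectory satisfies $|f^R(\psi)|_\infty<R$. By \eqref{trunc} it lies in $\Phi_f$ and is a trajectory of $U_{f,\bg}$. This proves a). Property b) holds by construction.

\emph{Property {\rm c)}.} Boundedness follows from Corollary~\ref{C:abs}. By \eqref{Ktime}, the set
\[
\Sigma=\{(s,\by):t-2T\le s\le t-T,\ \by\in\cK(s)\}
\]
is closed in $[t-2T,t-T]\times\cB$, hence compact in $\R\times X$. Give it the metric $|s-s'|^{1/2}+\|\by-\by'\|_X$. Take a grid of mesh $\varepsilon^2$ in $s$ and apply Theorem~\ref{T:abs}(iv) at each node. By \eqref{Ktime}, this covers $\Sigma$ by $C\varepsilon^{-d_0-2}$ sets of diameter at most $C\varepsilon$. By Lemma~\ref{L:smooth}, $\cM(t)\subset\cH_k$ is a Lipschitz image of $\Sigma$. So c) holds with $d=d_0+2$.

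\emph{Property {\rm d)}.} Let $s\ge s_0=T_0(E_0)+2T$ and $\bz=U_{f,\bg}(\cdot,t-s)\bz_0$ with $\bz_0\in D$. By \eqref{abs0} and \eqref{trunc}, from time $t-s+T_0(E_0)$ on, $\bz$ is a trajectory of $\tU$ contained in $\cB$. With $n=\lfloor(s-s_0)/T\rfloor$ we thus have
\[
\bz(t-T)\in S_{t-T}S_{t-2T}\cdots S_{t-(n+1)T}X\subset\cB.
\]
By Theorem~\ref{T:abs}(ii), this point is within $C\theta^n\le Ce^{-\alpha(s-s_0)}$ of $\cK(t-T)$ in $X$. Lemma~\ref{L:smooth}, applied to $\tU(t,t-T)$, gives d).

\emph{Property {\rm e)}.} Let $\delta$ be the quantity in parentheses on the right of e), and use superscripts for the two pairs of data. By Lemma~\ref{L:smooth},
\[
\sup_{x\in X}\|S^1_sx-S^2_sx\|_X\le Ce^{\alpha(t-s)}\delta,\qquad s\le t.
\]
Since $\theta e^{\alpha T}\le1$, Theorem~\ref{T:abs}(iii) gives $\dsym_X(\cK^1(s),\cK^2(s))\le C\delta$ for $s\in[t-2T,t-T]$. Another application of Lemma~\ref{L:smooth} proves e).

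\emph{Properties {\rm f)} and {\rm g)}.} Let $0\le r\le1$ and $s\in[t-2T,t-T]$. By \eqref{Ktime} and Lemma~\ref{L:smooth}, the sets $\tU(t+r,s+r)\cK(s+r)$ and $\tU(t+r,s)\cK(s)$ are at Hausdorff distance at most $Cr^{1/2}$ in $\cH_k$. Taking the union over $s$, we obtain
\[
\dsym_{\cH_k}(\cM(t+r),\cM(t))\le Cr^{1/2}+\sup_{(s,\by)\in\Sigma}\|\tU(t+r,s)\by-\tU(t,s)\by\|_{\cH_k}.
\]
Now g) follows from Lemma~\ref{L:time}. For f), give $\cB$ the topology of $X$. By Lemma~\ref{L:smooth} and the continuity of trajectories, $(t,s,\by)\mapsto\tU(t,s)\by\in\cH_k$ is jointly continuous on $\{T-1<t-s<3T\}\times\cB$. It is uniformly continuous on compact subsets. So the supremum above tends to zero with $r$, locally uniformly in $t$.
\end{proof}

The idea behind Theorem~\ref{T:sharp} is the following. If $\cN(t)$ hardly moves while the force delivers $n$ short pulses, then $\cN(0)$ is almost invariant under each pulse separately. The pulses can then be applied or skipped at will, which produces $2^n$ separated points.

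\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Put $\gamma_q=\frac12-\frac1q$. Let $\be_j$ be orthonormal eigenfunctions of $A$, with nondecreasing eigenvalues $\lambda_j$. In two dimensions $cj\le\lambda_j\le Cj$ (see \cite{Met}).

\emph{Step 1: the force.} For $n\ge1$ we choose an integer $m=m_n$. If $q>2$, take $m=3n+\lceil e^{\sqrt n}\rceil$. If $q=2$, take $m\ge3n+e^{\sqrt n}$ so large that $\omega(3/m)\le n^{-6}$. Put
\[
r=\frac1{nm},\qquad \varepsilon_n=n^{-4}m^{-\gamma_q},\qquad \eta_n=\omega(3/m)+m^{\frac12+\frac1{2q}}r .
\]
In both cases, as $n\to\infty$,
\begin{equation}\label{scales}
\log(1/\varepsilon_n)=O(\sqrt n),\qquad
\frac{n\eta_n}{\varepsilon_n}=n^5m^{\gamma_q}\omega(3/m)+n^4m^{-\frac1{2q}}\to0 .
\end{equation}
The intervals $J_i=(-(n+i+1)r,-(n+i)r)$, $0\le i\le n$, are disjoint and lie in $[-3/m,-1/m]$. Let $n$ run through an infinite set so sparse that the intervals $[-3/m_n,-1/m_n]$ are disjoint. For these $n$ define
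\[
\bg=n^{-3}r^{-1/q}\,\be_{m+i}\quad\text{on }J_i,\qquad1\le i\le n.
\]
Put $\bg=\mathbf 0$ at all other times, in particular on each $J_0$. Then $\int_\R|\bg|_2^q=\sum_nn^{1-3q}$, which is as small as we wish if the first $n$ is large.

\emph{Step 2: the effect of one pulse.} Suppose that $\cN(0)$ has finite fractal dimension. Then it is bounded in $\cH_1$, and so is the union of all the $\cN(t)$. In the rest of the proof, constants may depend on this bound and on $C_0$, but not on $n$.

On these sets $\bu\cdot\nabla\bu+\Delta\psi\nabla\psi$ is bounded in $L^p$ for every $p<2$. The Gagliardo--Nirenberg inequality gives $|\be_j|_{2q/(q-1)}\le C\lambda_j^{1/(2q)}$. Consider the functionals
\[
y_l(\bz)=\lambda_{m+l}^{1/2}(\bu,\be_{m+l}),\qquad 1\le l\le n,
\]
which have norm one on $\cH_1$. By positive invariance and \eqref{kort}, every solution starting in some $\cN(\tau)$ satisfies, almost everywhere on $(\tau,0)$,
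\begin{equation}\label{mode}
\Big|\ddt y_l+\nu\lambda_{m+l}\,y_l-\lambda_{m+l}^{1/2}(\bg,\be_{m+l})\Big|\le Cm^{\frac12+\frac1{2q}} .
\end{equation}

For $0\le i\le n$ we define a map $G_i:\cN(0)\to\cN(0)$ as follows. Given $\bz\in\cN(0)$, choose a point of $\cN(\inf J_i)$ within $2C_0\omega(3/m)$ of $\bz$. Let it evolve through $J_i$. The result lies in $\cN(\sup J_i)$, so we can choose $G_i\bz\in\cN(0)$ within $2C_0\omega(3/m)$ of it. Integrating \eqref{mode}, we obtain
\begin{equation}\label{pulse}
|y_l(G_i\bz)-\zeta_l\,y_l(\bz)-\delta_{il}a_l|\le C\eta_n,
\end{equation}
where $\delta_{il}$ is the Kronecker symbol and
\[
\zeta_l=e^{-\nu\lambda_{m+l}r},\qquad a_l=\lambda_{m+l}^{1/2}\,n^{-3}r^{-1/q}\int_0^re^{-\nu\lambda_{m+l}s}\ds .
\]
Since $\lambda_{m+l}\,nr\le C$, we have
\[
c\le\zeta_l^n\le1,\qquad a_l\ge c\,m^{1/2}n^{-3}r^{1-1/q}\ge c\,\varepsilon_n.
\]

\emph{Step 3: counting.} Fix $\bz\in\cN(0)$. For $W\subset\{1,\dots,n\}$ put $\bz_W=G_{i_n}\cdots G_{i_1}\bz$, where $i_l=l$ if $l\in W$ and $i_l=0$ otherwise. Iterating \eqref{pulse} gives
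\[
\big|y_l(\bz_W)-\zeta_l^n\,y_l(\bz)-\mathbf 1_W(l)\,\zeta_l^{n-l}a_l\big|\le Cn\eta_n .
\]
If $W\ne W'$, take $l$ in their symmetric difference. By \eqref{scales}, for large $n$,
\[
\|\bz_W-\bz_{W'}\|_{\cH_1}\ge c\,\varepsilon_n-Cn\eta_n\ge\tfrac c2\,\varepsilon_n .
\]
Therefore $N_{c\varepsilon_n/5}(\cN(0),\cH_1)\ge2^n$ for infinitely many $n$. Since $\varepsilon_n\to0$ and $\log(1/\varepsilon_n)=O(\sqrt n)$, the fractal dimension of $\cN(0)$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:log}]
The Taylor coefficients of $e^{4b_n}$ are nonnegative. Up to degree $2n+2$ they agree with those of
\[
e^{4b_\infty(s)}=\Big(\frac{1+s}{1-s}\Big)^2=1+4\sum_{j\ge1}js^j .
\]
Comparing coefficients for $s\ge0$ and using parity, we get $|b_n'|+|b_n''|\le e^{4|b_n|}$ on the whole domain of $b_n$. Since $b_n(s)\sgn s\ge|s|^3/3$, we also have, uniformly in $n$,
\begin{equation}\label{coer}
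\phi_n(s)\sgn s\ge\tfrac\Theta2|b_n(s)|-C .
\end{equation}
Moreover $\phi_n'\ge-\Theta_0$, and the $\phi_n$ are uniformly bounded on $[-|\overline m|,|\overline m|]$. These facts give (A1)--(A3) for all the $f_n$, with $\beta=1$ and a common $\kappa$.

Let $R$ be given by Theorem~\ref{T:main}. The $b_n$ are increasing and converge on $(-1,1)$ to $b_\infty$, which is unbounded. By \eqref{coer} there are $s_*\in(|\overline m|,1)$ and $n_0$ such that, for $n_0\le n\le\infty$, we have $f_n(s)\sgn s\ge R+1$ at all points of the domain of $f_n$ with $|\overline m+s|\ge s_*$. Hence $f_n^R=f_\infty^R$ for $|\overline m+s|\ge s_*$. On the remaining compact interval, the $C^1$ norm of $f_n-f_\infty$ is at most $Cs_*^{2n}$. It follows that
\[
\|f_n^R-f_\infty^R\|_{C^1(\R)}\le Cs_*^{2n}
\]
for $n\ge n_0$, and for all $n$ after enlarging $C$. Theorem~\ref{T:main}\,e) concludes the proof.
\end{proof}

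\end{document}
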